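\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem*{crl}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F_2}
\newcommand{\sE}{\mathsf E}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\HTP}{\mathrm{HTP}(\Q)}
\newcommand{\step}[1]{\medskip\noindent\fbox{\strut\ #1\ }\ }
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\lab}{lab}
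\DeclareMathOperator{\id}{id}

\title{Recognizing iterated suspensions is equivalent to\\ Hilbert's tenth problem over the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that deciding whether a finite $(n+1)$-connected complex has the homotopy type of an $n$-fold suspension is Turing equivalent to deciding whether a polynomial equation has a rational solution. By the recent negative solution of Hilbert's tenth problem over $\Q$, no algorithm recognizes $n$-fold suspensions, or the homotopy types of little $n$-cubes coalgebras, even among highly connected complexes of a fixed dimension. We also locate where the difficulty begins. The problem is decidable in the metastable range and, for large connectivity, undecidable a bounded number of dimensions above it. The existence of a comultiplication on a finite $2$-connected complex is decidable, while the existence of a homotopy associative one is not.
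\end{abstract}

\tableofcontents

\section{Introduction}

The question of which spaces are suspensions goes back to the 1950s. The known answers are recognition principles: a space is an $n$-fold suspension when it carries enough comultiplicative structure. Flynn-Connolly, Moreno-Fern\'andez and Wierstra \cite{FMW} give such a principle for the little $n$-cubes operad $\mathcal C_n$, dual to May's theorem on iterated loop spaces. It says that, up to homotopy equivalence, the $n$-fold suspensions are the $\mathcal C_n$-coalgebras. Blomquist and Harper \cite{BlH} give another one, for coherent coalgebras over the comonad $\Sigma^n\Omega^n$. A principle of this kind replaces the search for a desuspension by the search for a structure. It leaves open how to tell whether a given homotopy type has one.

In this paper we determine the exact difficulty of that problem. Two observations drive the proof. The first is that, for certain complexes built from stunted projective spaces, the Steenrod squares force the cup products of any desuspension modulo $2$, while their integral lifts remain free. Lifting a graded ring from $\F$ to $\Z$ can encode an arbitrary polynomial equation. The second is that a desuspension at a suitable finite set of primes can be made integral by rescaling its cells. This is why the relevant arithmetic is that of $\Q$ and not that of $\Z$.

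Call a space a \emph{weak $n$-coalgebra} if it admits a coalgebra structure over $\Sigma^n\Omega^n$ in the pointed homotopy category. No higher coherence is required. Every $n$-fold suspension is a weak $n$-coalgebra. Our first result is a universality theorem.

\begin{thm}\label{A}
Let $c\geq137$ be odd. There is an algorithm which, given a polynomial $f$ with integer coefficients in any number of variables, computes a finite list of $2c$-connected finite complexes $Y_i$ of dimension at most $6c+271$ with the following properties.
\begin{enumerate}
\item If $f$ has a rational zero, then some $Y_i$ is a suspension.
\item If $\Sigma^{n-1}Y_i$ is a weak $n$-coalgebra for some $i$ and some $n\geq1$, then $f$ has a rational zero.
\end{enumerate}
\end{thm}

Write $\HTP$ for Hilbert's tenth problem over the rationals, that is, the problem of deciding whether $f$ has a rational zero. The next result says that this is the only difficulty.

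\begin{thm}\label{B}
There is an algorithm which, using an oracle for $\HTP$, takes an integer $n\geq1$ and a finite $(n+1)$-connected complex $Y$, and decides whether $Y$ is an $n$-fold suspension.
\end{thm}

A 2026 preprint of OpenAI \cite{OAI} proves that $\HTP$ is undecidable; see also Sun \cite{Sun}. We obtain the following.

\begin{crl}
For each $n\geq1$, recognizing $n$-fold suspensions among finite $(n+1)$-connected complexes is Turing equivalent to $\HTP$. By \cite{OAI}, each of the following properties is undecidable for finite $(n+273)$-connected complexes $Y$ of dimension at most $n+1092$:
\begin{enumerate}
\item $Y$ is an $n$-fold suspension;
\item $Y$ is homotopy equivalent to a $\mathcal C_n$-coalgebra;
\item $\Sigma^{-n}\Sigma^\infty Y$ is a suspension spectrum;
\item for $n=1$, the space $Y$ admits a homotopy associative comultiplication.
\end{enumerate}
\end{crl}

To deduce this, apply Theorem \ref{A} with $c=137$ and test the complexes $\Sigma^{n-1}Y_i$. An $n$-fold suspension has all the listed properties, and the first two are equivalent by \cite{FMW}. The first and the fourth make $Y$ a weak $n$-coalgebra, the fourth by Ganea's theorem \cite{Ga}. The third makes $\Sigma^kY$ an $(n+k)$-fold suspension for large $k$.

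Our last result shows that Theorem \ref{A} is close to optimal in two directions.

\begin{thm}\label{C}
The following problems are decidable.
\begin{enumerate}
\item Given $n\geq1$, $r\geq3$ and a finite $(n+r-1)$-connected complex of dimension at most $n+3r-3$, determine whether it is an $n$-fold suspension.
\item Given a finite $2$-connected complex, determine whether it admits a comultiplication.
\end{enumerate}
\end{thm}

For $r\geq274$, choose $c$ odd with $r\leq2c\leq r+3$. Theorems \ref{A} and \ref{B} then show that the first problem becomes equivalent to $\HTP$ when $3r-3$ is replaced by $3r+279$. The boundary of decidability is therefore the end of the metastable range, up to an additive constant.

\medskip

We now place these results among earlier ones. Berstein and Hilton \cite{BeH} showed that co-H-spaces in the metastable range are suspensions. Ganea \cite{Ga} extended the range using associativity, and Hopkins \cite{Ho} and Klein, Schw\"anzl and Vogt \cite{KSV} treated higher coherences. On the algorithmic side, homotopy groups of simply connected finite complexes are computable \cite{Br}, and homotopy equivalence between such complexes is decidable \cite{NW}. Undecidability in simply connected homotopy theory appears in work of Anick \cite{An}, of \v Cadek, Kr\v c\'al, Matou\v sek, Vok\v r\'inek and Wagner \cite{CKMVW}, and of Manin \cite{Ma}. These authors write equations over $\Z$ into homotopy classes of infinite order. Here the input is rationally a wedge of spheres, so the equation has to be carried by torsion. We know of no earlier undecidability result for desuspending simply connected complexes.

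The encoding of equations by collinear points is due to von Staudt and Mn\"ev \cite{Mn}, and Sturmfels \cite{St} connected it with $\HTP$. Related universality phenomena for deformations, including those of finite algebras, are due to Vakil, Erman and Jelisiejew \cite{Va,Er,Je}. The use of nilpotent simplicial groups to put polynomial coordinates on homotopy-theoretic data follows Wilkerson \cite{Wi}.

We end with three remarks. First, \cite{OAI} is used only to pass from $\HTP$ to undecidability. Theorems \ref{A}, \ref{B} and \ref{C} do not depend on it, nor on the recognition principles above. Second, the constants have not been optimized. Third, Theorem \ref{B} does not cover $n$-connected complexes with $H_{n+1}\neq0$.

\subsection*{Notation and conventions}

Spaces are pointed and have the homotopy type of CW complexes. A space \emph{is an $n$-fold suspension} if it is homotopy equivalent to some $\Sigma^nX$. If $\Sigma^nX$ is $(n+1)$-connected and finite up to homotopy, the plus construction allows us to take $X$ simply connected, and then finite. We always do so. Comultiplications are counital up to homotopy. Graded rings are associative and need not have a unit.

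For a set of primes $T$, the ring $\Z_{(T)}$ is obtained by inverting the primes outside $T$, and $X_{(T)}$ is the corresponding localization \cite{HMR}. The $2$-adic integers are denoted by $\Z_2$. We use homology decompositions and minimal cell structures as in \cite[Sections 4.H and 4.C]{Ha}.

In algorithms, a finite complex is a finite simplicial complex or simplicial set, and a map is a simplicial map from a subdivision. Connectivity assumptions are promises on the input. Homology, Steenrod squares, suspensions and mapping cones are computable.

\section{Weak coalgebras and finite lists of suspensions}

This section contains two preparations. In Section \ref{sec:ring} we show that a weak coalgebra has the cup products that a desuspension would provide. In Section \ref{sec:lists} we show that the suspensions with given homology belong to a computable finite list.

\subsection{The cohomology ring of a weak coalgebra}\label{sec:ring}

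The following is a form of Berstein's observation \cite{Be} that a cogroup determines a coalgebra.

\begin{lemma}\label{lem:ring}
Let $Y$ be a weak $n$-coalgebra, and put $M_k^*=\widetilde H^{*+n}(Y;k)$ for $k=\Z,\F$. These groups have graded commutative ring structures for which reduction $M_\Z\to M_{\F}$ is multiplicative. In $M_{\F}$ the Cartan formula holds, and $\Sq^jx=x^2$ for $x\in M^j_{\F}$.
\end{lemma}

\begin{proof}
Write $K=\Sigma^n\Omega^n$, let $\eta$ and $\varepsilon$ be the unit and counit of the adjunction, and let $\xi:Y\to KY$ be the structure map. In the homotopy category, $\xi$ is a split equalizer of $K\xi$ and $\Sigma^n\eta_{\Omega^nY}$, with splittings $\varepsilon_Y$ and $\varepsilon_{KY}$. Hence $M_k$ is the cokernel of the difference of the ring homomorphisms
\[
g=(\Omega^n\xi)^*,\quad h=\eta_{\Omega^nY}^*:\ \widetilde H^*(\Omega^nKY;k)\longrightarrow\widetilde H^*(\Omega^nY;k).
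\]
They have the common section $\sigma=(\Omega^n\varepsilon_Y)^*$. Since $x\cdot(g-h)(y)=(g-h)(\sigma(x)y)$, the image of $g-h$ is an ideal. Thus $M_k$ is a quotient ring of $\widetilde H^*(\Omega^nY;k)$. The quotient maps commute with reduction and with Steenrod squares, and the assertions follow.
\end{proof}

\subsection{Finite lists}\label{sec:lists}

We use the following result of Filakovsk\'y and Vok\v r\'inek.

\begin{theorem}[\cite{FV}]\label{thm:FV}
Let $A$ and $B$ be finite complexes, with $B$ simply connected. There are algorithms which decide whether two maps $A\to B$ are homotopic, compute the polycyclic group $[\Sigma A,B]$, and compute the kernel of a computable homomorphism from this group to a finitely generated abelian group.
\end{theorem}

Their algorithms represent classes by maps to a Postnikov stage of $B$. A representative with values in $B$ can then be found by searching through simplicial maps from subdivisions.

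Let $Z$ and $Y$ be simply connected finite complexes, with $Z$ given as a suspension. Denote by
\[
I(Z,Y)\subseteq\Hom(\widetilde H_*Z,\widetilde H_*Y)
\]
the subgroup of degree zero homomorphisms induced by maps. It is computable by Theorem \ref{thm:FV}.

\begin{lemma}\label{lem:I}
With this notation, the following hold.
\begin{enumerate}
\item For every set of primes $T$, the group $I(Z,Y)\otimes\Z_{(T)}$ consists of the homomorphisms induced by maps $Z_{(T)}\to Y_{(T)}$.
\item If $Y$ is rationally a wedge of spheres, then $I(Z,Y)$ has finite index.
\item One can decide whether $Z\simeq Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $[Z,Y]\to[Z,Y_{(T)}]$ is a $T$-localization of nilpotent groups \cite[Chapter II]{HMR}, which gives (1). Since $Z$ is rationally a wedge of spheres, (2) is the case $T=\emptyset$.

For (3), the answer is negative unless both spaces have the same homology $H$ and $I(Z,Y)$ has finite index $\kappa$ in $\End(H)$. In that case we must decide whether $I(Z,Y)$ contains an automorphism. It contains $\kappa\End(H)$, and the image of $\Aut(H)$ in the finite ring $\End(H)/\kappa$ can be listed from a finite set of generators.
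\end{proof}

\begin{lemma}\label{lem:torsion}
Let $A$ and $B$ be simply connected, with $A$ a finite suspension. If $g:A\to B$ is zero in reduced rational homology, then $\Sigma g$ has finite order in the abelian group $[\Sigma A,\Sigma B]$.
\end{lemma}

\begin{proof}
The adjoint $A\to B\to\Omega\Sigma B$ is zero in reduced rational homology. It is rationally null, because $(\Omega\Sigma B)_\Q$ is a product of Eilenberg--MacLane spaces.
\end{proof}

\begin{lemma}\label{lem:list}
Let $H$ be a finitely generated graded abelian group concentrated in degrees $r,\dots,m$, where $r\geq2$ and $H_m$ is free. One can compute a finite list of $r$-connected finite complexes of dimension at most $m+1$ which contains, up to homotopy equivalence, the suspension of every simply connected $X$ with $\widetilde H_*X\cong H$.
\end{lemma}

\begin{proof}
In a homology decomposition of $X$, the first stage $X_r$ is the Moore space $M(H_r,r)$. For $k>r$, the stage $X_k$ is the cone of a homologically trivial map $M(H_k,k-1)\to X_{k-1}$. By Lemma \ref{lem:torsion}, $\Sigma X_k$ is the cone of a torsion element of the finitely generated abelian group $[M(H_k,k),\Sigma X_{k-1}]$. Start with $M(H_r,r+1)$. At each stage, use Theorem \ref{thm:FV} to form the cones of all torsion elements, for all complexes in the preceding list.
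\end{proof}

The list may also contain complexes that are not suspensions.

\section{From polynomial equations to graded rings}\label{sec:algebra}

In this section we attach finitely many graded $\F$-algebras to a polynomial $f$. We show that one of them lifts to $\Z$ exactly when $f$ has a rational zero. The main step is Proposition \ref{prop:lift}.

\subsection{Configurations of points}

Let $F$ be the homogenization of $f$, and consider the equations
\[
F(x_0,\dots,x_k)=0,\qquad x_0=1+w_1^2+w_2^2+w_3^2+w_4^2.
\]
Introducing variables for intermediate sums and products, we rewrite them as a finite system $\mathcal E$ in unknowns $z_0,\dots,z_q$. It consists of $z_0=0$, $z_1=1$, and equations of the forms $z_i+z_j=z_k$ and $z_iz_j=z_k$. If $f$ has a rational zero, then $\mathcal E$ has an integer solution, by the four squares theorem. If $\mathcal E$ has a rational solution, then $x_0\neq0$ and $f$ has a rational zero.

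Let $\Pi$ be the set of \emph{labels} $\sE_1,\sE_2,\sE_3$ and $\sZ_{ij}$, for $0\leq i,j\leq q$. For a tuple $z$ in a commutative ring, put
\[
p_z(\sE_1)=(1,0,0),\quad p_z(\sE_2)=(0,1,0),\quad p_z(\sE_3)=(1,1,0),\quad p_z(\sZ_{ij})=(z_i,z_j,1).
\]
Form the following list of \emph{triples}:
\begin{gather*}
(\sE_1,\sE_2,\sE_3),\qquad(\sE_3,\sZ_{00},\sZ_{ii}),\qquad(\sE_2,\sZ_{ii},\sZ_{ij}),\qquad(\sE_1,\sZ_{jj},\sZ_{ij})\qquad\text{for all }i,j,\\
(\sE_3,\sZ_{0j},\sZ_{ik})\quad\text{for each equation }z_i+z_j=z_k,\\
(\sZ_{00},\sZ_{1i},\sZ_{jk})\quad\text{for each equation }z_iz_j=z_k.
\end{gather*}
If $z$ solves $\mathcal E$, then in every triple the first two vectors are part of a basis, and the third is a linear combination of them.

\begin{lemma}\label{lem:staudt}
Let $\bar z$ solve $\mathcal E$ over $\F$. Suppose that $p:\Pi\to\Z_{(2)}^3$ reduces to $p_{\bar z}$ and sends every triple to linearly dependent vectors. Then $\mathcal E$ has a rational solution.
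\end{lemma}

\begin{proof}
We may multiply individual vectors by units and apply matrices congruent to the identity modulo $2$. First make $p(\sE_1),p(\sE_2),p(\sZ_{00})$ the standard basis. Then $p(\sE_3)=(u,v,0)$ for units $u,v$, and a diagonal change of coordinates makes it $(1,1,0)$. Normalize the last coordinate of each $p(\sZ_{ij})$ to be $1$.

The second kind of triple gives $p(\sZ_{ii})=(z_i,z_i,1)$, where $z_0=0$ and $z_1$ is a unit. Dividing the first two coordinates by $z_1$ and rescaling the $p(\sE_k)$, we obtain $z_1=1$. The next two kinds of triples give $p=p_z$. The determinants of the last two kinds are $\pm(z_i+z_j-z_k)$ and $\pm(z_iz_j-z_k)$, so $z$ solves $\mathcal E$.
\end{proof}

\subsection{The ring associated to a solution}

Repeat one triple, if necessary, so that their number is odd. Writing the triples one after another defines a surjection
\[
\lab:J=\{0,1,\dots,2\ell\}\longrightarrow\Pi.
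\]
Consider the following families of disjoint subsets of $J$, called \emph{blocks}:
\begin{center}
\begin{tabular}{ll}
$\mathcal B_0$ & all singletons,\\
$\mathcal B_1$ & the singletons $\{s\}$ with $s$ even,\\
$\mathcal B_2$ & the singletons $\{s\}$ with $s$ odd,\\
$\mathcal B_3$ & $\{0,1\},\{2,3\},\dots,\{2\ell-2,2\ell-1\},\{2\ell\}$,\\
$\mathcal B_4$ & $\{0\},\{1,2\},\dots,\{2\ell-1,2\ell\}$,\\
$\mathcal B_5$ & the fibres of $\lab$,\\
$\mathcal B_6$ & the sets of three positions occupied by the triples.
\end{tabular}
\end{center}
Let $z$ solve $\mathcal E$ over $k=\Z$ or $\F$. Give $k^J$ the pointwise product and its standard basis $(e_s)$. For $0\leq i\leq6$, let $V_i\subseteq k^J$ be spanned by the indicator functions of the blocks of $\mathcal B_i$. Let $V_7$ be spanned by the three coordinate functions of $p_z\circ\lab$. The modules $V_5,V_6,V_7$ record the configuration. The modules $V_1,\dots,V_4$ will be used to recover the individual elements of $J$.

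Fix an odd integer $c\geq137$, and put
\[
(\delta_0,\dots,\delta_7)=(0,1,4,9,15,22,32,34),\qquad a_i=c+1+2\delta_i,\qquad D=a_0+a_6+a_7=3c+135.
\]
The $a_i$ are even and smaller than $2c$. The positive differences of the $\delta_i$ are distinct, so the sums $a_i+a_j$ with $i\leq j$ are distinct. Call the pairs
\[
(1,1),\ (2,2),\ \dots,\ (6,6),\ (1,2),\ (5,7),\ (6,7)
\]
\emph{special}. For a special pair we have $2c<a_i+a_j\leq2c+134\leq3c-3$.

\begin{definition}
For $c\leq d\leq D$, let
\[
R_z^d=\begin{cases}
V_i&\text{if }d=a_i,\\
0&\text{for all other }d<2c,\\
V_iV_j&\text{if $d=a_i+a_j$ for a special pair $(i,j)$},\\
k^J&\text{for all other }d\geq2c.
\end{cases}
\]
Here $V_iV_j$ is the span of the products. Set $R_z=\bigoplus_dR_z^d\,t^d\subseteq k^J[t]/(t^{D+1})$, and let $R'_z$ be the sum of the terms with $d$ even.
\end{definition}

These are subrings. Indeed, products of two terms with $d<2c$ are accounted for by the distinctness of the sums $a_i+a_j$. Any other product has $d\geq3c$, where no condition is imposed.

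\begin{lemma}\label{lem:summand}
If $z$ is an integer solution with reduction $\bar z$, then $R_z^d$ is a direct summand of $\Z^J$ whose reduction is $R_{\bar z}^d$.
\end{lemma}

\begin{proof}
The given generators reduce to the corresponding generators over $\F$, so only the summand property needs proof. It is clear for $V_0,\dots,V_6$. The module $V_7$ maps isomorphically to $\Z^3$ under restriction to three positions labelled $\sE_1,\sE_2,\sZ_{00}$. We have $V_iV_i=V_i$ for $i\leq6$, and $V_1V_2=0$. Every vector of the configuration has a coordinate equal to $1$, so $V_5V_7=V_5$. Finally, $V_6V_7$ is the direct sum of the restrictions of $V_7$ to the triples. Each restriction is the graph of a linear form $\Z^2\to\Z$.
\end{proof}

\subsection{Lifts of the ring}

\begin{proposition}\label{prop:lift}
Let $\bar z$ solve $\mathcal E$ over $\F$. Let $Q=\bigoplus_dQ^d$ be a commutative graded ring, free of finite rank over $\Z$, with $Q/2\cong R'_{\bar z}$ as graded rings. Then $\mathcal E$ has a rational solution.
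\end{proposition}

\begin{proof}
Write $Q_i=Q^{a_i}$ and $\widehat Q=Q\otimes\Z_2$. In this proof the $V_i$ are taken over $\F$.

\step{Step 1} \emph{Idempotents.}
Choose $u\in Q_0$ lifting the constant function $1$. If $d$ is even, $R^d_{\bar z}=\F^J$ and $d+a_0\leq D$, then multiplication by $u$ from $Q^d$ to $Q^{d+a_0}$ is an isomorphism modulo $2$, and hence over $\Z_{(2)}$. This applies to $d=a_0$ and to $d=a_0+a_i$, since no pair $(0,i)$ is special.

Define a product $\circ$ on $Q_0\otimes\Z_{(2)}$ by $u(x\circ y)=xy$. It is commutative with unit $u$. It is associative because $u^2((x\circ y)\circ w)=xyw$. Its reduction is $\F^J$, so lifting idempotents gives $(\widehat Q_0,\circ)\cong\Z_2^J$. The primitive idempotents $\omega_s$ reduce to $e_s$, and in $\widehat Q$ they satisfy
\[
\sum_s\omega_s=u,\qquad\omega_s^2=u\omega_s,\qquad\omega_s\omega_{s'}=0\quad(s\neq s').
\]

\step{Step 2} \emph{Evaluation forms.}
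Let $3\leq i\leq7$. For each $s\in J$, choose $v_{i,s}\in Q_i$ whose reduction takes the value $1$ at $s$. Then $\omega_sv_{i,s}$ reduces to $e_s$.

The submodules $\omega_s\widehat Q_i$ of $\widehat Q^{a_0+a_i}$ are independent. Indeed, multiplying a relation $\sum_s\omega_sx_s=0$ by $\omega_s$ gives $u\omega_sx_s=0$, and so $\omega_sx_s=0$. There are $|J|$ of these nonzero submodules in a free module of rank $|J|$. Each therefore has rank one, and is generated by the primitive vector $\omega_sv_{i,s}$. Define linear forms $\varphi_{i,s}:\widehat Q_i\to\Z_2$ by
\[
\omega_sx=\varphi_{i,s}(x)\,\omega_sv_{i,s}.
\]
Modulo $2$, the form $\varphi_{i,s}$ is evaluation at $s$.

Let $(i,j)$ be special with $i,j\geq3$. For $x\in\widehat Q_i$ and $y\in\widehat Q_j$ we have
\[
uxy=\sum_s\varphi_{i,s}(x)\,\varphi_{j,s}(y)\,\omega_sv_{i,s}v_{j,s}.
\]
The elements $\omega_sv_{i,s}v_{j,s}$ reduce to the $e_s$, so they form a basis of $\widehat Q^{a_0+a_i+a_j}$. Thus all the bilinear forms $\varphi_{i,s}\otimes\varphi_{j,s}$ factor through the product into $\widehat Q^{a_i+a_j}$, and
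\begin{equation}\label{eq:rank}
\rank\{\varphi_{i,s}\otimes\varphi_{j,s}\mid s\in J\}\leq\dim_{\F}V_iV_j.
\end{equation}

\step{Step 3} \emph{The blocks lift.}
Let $3\leq i\leq6$, and choose representatives $s_1,\dots,s_b$ of the blocks of $\mathcal B_i$. The forms $\varphi_{i,s_k}$ are a basis of the dual of $\widehat Q_i$, as one sees modulo $2$. By \eqref{eq:rank} for $(i,i)$, their tensor squares span all the $\varphi_{i,s}\otimes\varphi_{i,s}$ over $\Q_2$. Writing $\varphi_{i,s}=\sum_ky_k\varphi_{i,s_k}$, we find $y_ky_{k'}=0$ for $k\neq k'$. The coefficient belonging to the block of $s$ is odd, so the others vanish. Hence $\varphi_{i,s}$ and $\varphi_{i,s'}$ are proportional if and only if $s$ and $s'$ lie in the same block.

\step{Step 4} \emph{The idempotents are rational.}
Let $\mathbb K$ be an algebraic closure of $\Q_2$. Any automorphism of $\mathbb K$ as an abstract field acts on the ring $Q\otimes\mathbb K$ and fixes $u$. It therefore permutes the primitive idempotents $\omega_s$ of $(Q_0\otimes\mathbb K,\circ)$. The annihilator of $\omega_s$ in $Q_i\otimes\mathbb K$ is the kernel of $\varphi_{i,s}$. By Step 3, the resulting permutation of $J$ preserves the partitions $\mathcal B_3$ and $\mathcal B_4$. It fixes $0$, the only singleton of $\mathcal B_4$. Using the two partitions alternately, it then fixes $1,2,\dots,2\ell$.

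The fixed field of $\Aut(\mathbb K)$ is $\Q$. Thus $\omega_s\in Q_0\otimes\Q$, and the values of $\varphi_{7,s}$ on $Q_7$ lie in $\Q\cap\Z_2=\Z_{(2)}$.

\step{Step 5} \emph{The configuration lifts.}
Choose a basis of $Q_7\otimes\Z_{(2)}$ lifting the three coordinate functions. The values of $\varphi_{7,s}$ on this basis form a vector $p_s\in\Z_{(2)}^3$ with reduction $\bar p_s=p_{\bar z}(\lab s)$. For $i=5,6$, Step 3 turns the inequality \eqref{eq:rank} for $(i,7)$ into
\[
\sum_{B\in\mathcal B_i}\rank\{p_s\mid s\in B\}\leq\sum_{B\in\mathcal B_i}\rank\{\bar p_s\mid s\in B\}.
\]
Rank cannot increase under reduction, so equality holds for every block. For $i=5$, this says that vectors with the same label are proportional. For $i=6$, it says that each triple has rank two. Choose one vector for each label and apply Lemma \ref{lem:staudt}.
\end{proof}

\section{The Universality Theorem}

In this section we prove Theorem \ref{A}. Keep the notation of Section \ref{sec:algebra}, and put
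\[
P=\mathbb{CP}^D/\mathbb{CP}^{c-1},\qquad W=\bigvee_{s\in J}P.
\]
Then $\widetilde H^*(W;k)=\bigoplus_{d=c}^Dk^Jt^d$, with $t$ in degree $2$. This ring contains $R_z$ for each solution $z$ over $k$.

\begin{definition}
Let $\bar z$ solve $\mathcal E$ over $\F$. A finite complex $Y$ has \emph{type $(\bar z,n)$} if the groups $M_k^*=\widetilde H^{*+n}(Y;k)$ satisfy the following conditions.
\begin{enumerate}
\item The group $M_\Z^{\mathrm{even}}$ is torsion free, and $\Sq^1$ is zero on $M_{\F}$.
\item There is a graded linear isomorphism $M_{\F}^{\mathrm{even}}\cong\widetilde H^*(W;\F)$ which commutes with the even Steenrod squares and carries the image of $M_\Z^{\mathrm{even}}$ onto $R_{\bar z}$.
\end{enumerate}
\end{definition}

These conditions can be checked in finitely many steps, and they do not mention products. If $Y$ has type $(\bar z,n)$, then $\Sigma Y$ has type $(\bar z,n+1)$. The theorem rests on two propositions.

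\begin{proposition}\label{prop:realize}
There are positive integers $\lambda_c,\dots,\lambda_D$, depending only on $c$, with the following property. For every integer solution $z$ of $\mathcal E$, with reduction $\bar z$, there is a simply connected finite complex $X_z$ of type $(\bar z,0)$ whose only nonzero reduced homology groups are
\begin{equation}\label{eq:homology}
H_{2d}(X_z)\cong\Z^{r_d}\oplus(\Z/\lambda_d)^{|J|-r_d},\qquad r_d=\dim R^d_{\bar z},\quad c\leq d\leq D.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:rigid}
If a finite complex of type $(\bar z,n)$ is a weak $n$-coalgebra, then $\mathcal E$ has a rational solution.
\end{proposition}

We first deduce the theorem, and then prove the propositions in the next two subsections.

\begin{proof}[Proof of Theorem \ref{A}]
Given $f$, form $\mathcal E$ and list its solutions $\bar z$ over $\F$. For each $\bar z$, apply Lemma \ref{lem:list} to the graded group \eqref{eq:homology}, and retain the complexes of type $(\bar z,1)$. The integers $\lambda_d$ are constants of the algorithm. Let the $Y_i$ be all the retained complexes. They are $2c$-connected, of dimension at most $2D+1=6c+271$.

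If $f$ has a rational zero, then $\mathcal E$ has an integer solution $z$, and $\Sigma X_z$ is homotopy equivalent to some $Y_i$. If $\Sigma^{n-1}Y_i$ is a weak $n$-coalgebra, then Proposition \ref{prop:rigid} gives a rational solution of $\mathcal E$, and hence a rational zero of $f$.
\end{proof}

\subsection{The space associated to an integer solution}

We attach cells to $W$ so as to cut its even integral cohomology down to $R_z$. The torsion created must be independent of the size of $z$. To ensure this, all choices of multiples are made once, in the single space $P$.

Let $B=\bigvee_{a=c}^{2c-1}S^{2a}$, with inclusions $\iota_a:S^{2a}\to B$. Let $h_d\in H_{2d}(P)$ be dual to $t^d$.

\begin{lemma}\label{lem:P}
There are positive multiples $\lambda_d$ of $4$, for $c\leq d\leq3c-3$, and a map $B\to P$ with the following properties.
\begin{enumerate}
\item For $a<2c$, the Hurewicz image of $\iota_a$ in $P$ is $\lambda_ah_a$.
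\item For $2c\leq d\leq3c-3$, there is $\zeta_d\in\pi_{2d}(P,B)$ with Hurewicz image $\lambda_dh_d$ whose boundary is an integer combination of the Whitehead products $[\iota_a,\iota_b]$ with $a+b=d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $P$ is $(2c-1)$-connected, so its rational Hurewicz map is an isomorphism through degree $4c-2$. This gives a map satisfying (1), which we replace by a cofibration.

The pair $(P,B)$ is rationally $(4c-1)$-connected. Apply the Blakers--Massey theorem to its rationalization, and then the rational Hurewicz theorem to $P/B$. For $2c\leq d\leq3c-3$ we obtain
\[
\pi_{2d}(P,B)\otimes\Q\cong\pi_{2d}(P/B)\otimes\Q\cong H_{2d}(P,B;\Q)=\Q h_d.
\]
Thus a positive multiple of $h_d$ comes from $\pi_{2d}(P,B)$. Whitehead products of length at least three in $B$ begin in degree $6c-2$. Hence $\pi_{2d-1}(B)\otimes\Q$ is spanned by the products in (2), and a further multiple has the required boundary.
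\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:realize}]
Let $L_d\subseteq H_{2d}(W)=\Z^J$ be the annihilator of $R_z^d$. By Lemma \ref{lem:summand}, it is a direct summand of rank $|J|-r_d$ whose annihilator is $R_z^d$. For $d>3c-3$ we have $L_d=0$, and we put $\lambda_d=4$.

Let $B_J=\bigvee_sB\subseteq W$, and write $\iota_{a,s}$ and $\zeta_{d,s}$ for the classes in the $s$-th summand. For each $a<2c$ and each $v$ in a basis of $L_a$, attach a $(2a+1)$-cell to $B_J$ along $\sum_sv_s\iota_{a,s}$. Call the result $B'$, and set $X'=W\cup_{B_J}B'$.

We claim that $\lambda_dv$ is spherical in $X'$ whenever $2c\leq d\leq3c-3$ and $v\in L_d$. Let $a+b=d$ with $a,b\geq c$, so that $a,b<2c$. Since $R_z^aR_z^b\subseteq R_z^d$, the tensor $\sum_sv_s\,e_s\otimes e_s$ annihilates $R_z^a\otimes R_z^b$. It therefore belongs to
\[
L_a\otimes\Z^J+\Z^J\otimes L_b.
\]
By bilinearity of the Whitehead product,
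\[
\sum_sv_s[\iota_{a,s},\iota_{b,s}]=0\quad\text{in }\pi_{2d-1}(B').
\]
Hence the image of $\sum_sv_s\zeta_{d,s}$ in $\pi_{2d}(X',B')$ has zero boundary, and it lifts to $\pi_{2d}(X')$. The map $H_{2d}(X')\to H_{2d}(X',B')$ is injective because $\dim B'<2d$. The lift thus has Hurewicz image $\lambda_dv$, proving the claim.

Attach $(2d+1)$-cells to $X'$ along these lifts, for $v$ in a basis of each such $L_d$. Let $X_z$ be the result. Up to homotopy, its even cells are those of $W$, and the cellular boundary maps its $(2d+1)$-chains isomorphically onto $\lambda_dL_d$. This gives \eqref{eq:homology}, and shows that restriction to $W$ identifies $H^{2d}(X_z;\Z)$ with $R_z^d$. The cellular boundary is divisible by $4$. Therefore $\Sq^1=0$, and restriction to $W$ is an isomorphism on even mod $2$ cohomology. By Lemma \ref{lem:summand}, $X_z$ has type $(\bar z,0)$.
\end{proof}

\subsection{The Steenrod squares force the products}

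\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Use Lemma \ref{lem:ring} and the isomorphism in the definition of type to put a new commutative product $*$ on $\widetilde H^*(W;\F)$. The subspace $R_{\bar z}$ is closed under $*$, being the image of the integral ring. Write
\[
vt^a*wt^b=\mu_{a,b}(v,w)\,t^{a+b}\qquad(v,w\in\F^J,\ \ a,b\geq c,\ \ a+b\leq D).
\]
We show that $\mu_{a,b}$ is the pointwise product whenever $a$ and $b$ are even.

\step{Step 1} \emph{The product does not depend on the degrees.}
All odd squares vanish, since $\Sq^{2i+1}=\Sq^1\Sq^{2i}$. The Cartan formula then shows that $\Sq^2$ and $\theta=\Sq^2\Sq^4+\Sq^4\Sq^2$ are derivations for $*$. On the cohomology of $W$ they are given by
\[
\Sq^2(vt^a)=a\,vt^{a+1},\qquad\theta(vt^a)=a\,vt^{a+3}.
\]
Let $a,b\geq c+1$ be even with $a+b+2\leq D$. Applying the two derivations to $vt^{a-1}*wt^b$ gives
\[
\mu_{a,b}=\mu_{a-1,b}=\mu_{a+2,b}.
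\]
The same holds in the second index. Hence all $\mu_{a,b}$ with even indices equal one commutative product $\mu$ on $\F^J$. The identity $vt^a*vt^a=\Sq^{2a}(vt^a)=vt^{2a}$, for $a=c+1$, gives $\mu(v,v)=v$.

\step{Step 2} \emph{The product is pointwise.}
Since $R_{\bar z}$ is closed under $*$, the subspaces $V_1,\dots,V_4$ are closed under $\mu$, and $\mu(V_1,V_2)=0$. Thus $(\F^J,\mu)$ is the product of the algebras $V_1$ and $V_2$. The subalgebras $V_3$ and $V_4$ are the graphs of the linear maps $\alpha,\beta:V_1\to V_2$ given by
\[
\alpha(e_{2i})=e_{2i+1},\qquad\beta(e_{2i})=e_{2i-1},\qquad\text{where }e_{-1}=e_{2\ell+1}=0.
\]
So $\alpha$ and $\beta$ are surjective homomorphisms for $\mu$.

If $\mathfrak a$ is an ideal of $V_1$, then so are $\beta^{-1}\alpha(\mathfrak a)$ and $\alpha^{-1}\beta(\mathfrak a)$. Iterating these operations from $\mathfrak a=0$ produces the ideals
\[
\langle e_0,e_2,\dots,e_{2i}\rangle\qquad\text{and}\qquad\langle e_{2i},e_{2i+2},\dots,e_{2\ell}\rangle.
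\]
Their intersection $\langle e_{2i}\rangle$ is an ideal, and so is its image under $\alpha$. Every $\langle e_s\rangle$ is therefore an ideal of $(\F^J,\mu)$. It follows that $\mu(e_s,e_{s'})=0$ for $s\neq s'$, while $\mu(e_s,e_s)=e_s$ by Step 1.

\medskip

Finally, let $Q$ be the subring of $M_\Z$ with $Q^d=M_\Z^{2d}$ for $d$ even. It is commutative and free of finite rank. Reduction embeds $Q/2$ in $M_{\F}$, and we have shown that its image is $R'_{\bar z}$ with the standard product. Proposition \ref{prop:lift} completes the proof.
\end{proof}

\section{The Diophantine description of \texorpdfstring{$n$}{n}-fold suspensions}

In this section we prove Theorem \ref{B}. Let $Y$ be a finite $(n+1)$-connected complex of dimension at most $n+m$, with $m\geq2$, and put $H_*=\widetilde H_{*+n}(Y)$.

Computing the groups $I(S^k,Y)$ tells us whether the rational Hurewicz map is onto. If it is not, then $Y$ is not a suspension. If it is, we find a rational equivalence from a finite wedge of spheres to $Y$. We then compute a nonempty finite set of primes $T$ such that this map is an equivalence after inverting $T$. Put
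\[
\Lambda=\Z_{(T)},\qquad\Lambda'=\Z[p^{-1}\mid p\in T].
\]
In particular, $H\otimes\Lambda'$ is free and $H$ embeds in $H\otimes\Lambda$.

\begin{proposition}\label{prop:global}
If $(\Sigma^nX_1)_{(T)}\simeq Y_{(T)}$ for some simply connected finite complex $X_1$, then $Y$ is an $n$-fold suspension.
\end{proposition}

\begin{proposition}\label{prop:equations}
One can compute a finite system of polynomial equations over $\Q$ with the following properties. If $Y$ is an $n$-fold suspension, the system has a solution in $\Lambda$. If it has a solution in $\Lambda$, there is a complex $X_1$ as in Proposition \ref{prop:global}.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{B}]
By the two propositions, it suffices to decide whether the system has a solution in $\Lambda$. By work of Julia Robinson \cite{Ro}, the ring $\Lambda$ is a Diophantine subset of $\Q$. A definition can be computed from the finite set $T$; see \cite{EMPS}. The oracle therefore answers the question.
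\end{proof}

\subsection{From a local desuspension to a global one}

The proof is an instance of Zabrodsky's mixing of homotopy types, with control on the homology lattice.

\begin{proof}[Proof of Proposition \ref{prop:global}]
Use the given equivalence to identify $\widetilde H_*(X_1;\Lambda)$ with $H\otimes\Lambda$. By Lemma \ref{lem:I}, the subgroup $I(\Sigma^nX_1,Y)\otimes\Lambda$ of $\End(H\otimes\Lambda)$ has finite index and contains the identity. It therefore contains
\begin{equation}\label{eq:congruence}
\id+\kappa\End(H\otimes\Lambda)
\end{equation}
for some positive integer $\kappa$ whose set of prime divisors is $T$.

We construct integers $\tau_k\equiv1\pmod\kappa$, simply connected $\Lambda'$-local spaces $U_k$, and maps $g_k:U_k\to(X_1)_\Q$ with two properties.
\begin{enumerate}
\item For $j\leq k$, the group $\widetilde H_j(U_k)$ maps isomorphically onto $\tau_j(H_j\otimes\Lambda')\subseteq H_j\otimes\Q$. For $j>k$ it is zero.
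\item The space $\Sigma U_k$ is a wedge of $\Lambda'$-local spheres.
\end{enumerate}
Begin with $\tau_2=1$ and a wedge $U_2$ of local $2$-spheres. For $k\geq3$, the rational relative Hurewicz theorem gives $\pi_k(g_{k-1})\otimes\Q\cong H_k\otimes\Q$. The relative group $\pi_k(g_{k-1})$ is a $\Lambda'$-module. Hence, for some $\tau$ prime to $T$, the $\tau$-multiples of a basis of $H_k\otimes\Lambda'$ lift to it.

The boundaries of these lifts have zero Hurewicz image, because $g_{k-1}$ is injective in homology. By Lemma \ref{lem:torsion} their suspensions have finite order, which is prime to $T$. Replace $\tau$, and the lifts, by a multiple prime to $T$ that kills these suspensions. A further such multiple $\tau_k$ is congruent to $1$ modulo $\kappa$. Attaching local $k$-cells by the corresponding classes gives $U_k$ and $g_k$.

The map $g_m$ is a rationalization. Let $X$ be the homotopy pullback of
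\[
(X_1)_{(T)}\longrightarrow(X_1)_\Q\longleftarrow U_m.
\]
It is simply connected, and its localizations at $T$ and away from $T$ are $(X_1)_{(T)}$ and $U_m$; see \cite[Chapter II]{HMR}. The group $H_k(X)$ is the pullback of its two localizations. Since $\tau_k$ is a unit of $\Lambda$, this pullback is $\tau_kH_k\subseteq H_k\otimes\Lambda$. In particular, $X$ is finite up to homotopy.

Division by $\tau_k$ in degree $k$ defines an isomorphism $\psi:\widetilde H_*(X)\to H$. At $T$ it belongs to \eqref{eq:congruence}, so it is induced by a map $(\Sigma^nX)_{(T)}\to Y_{(T)}$. Away from $T$ it is also induced by a map, because both spaces become wedges of spheres. By Lemma \ref{lem:I}(1), $\psi$ belongs to $I(\Sigma^nX,Y)$. Any map inducing it is a homotopy equivalence.
\end{proof}

\subsection{Equations for a local desuspension}\label{sec:equations}

We first replace $\Omega^nY$ by a finite object. This space is simply connected and of finite type. So there are a simply connected finite simplicial set $Z$ with one vertex and a map
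\[
\ev:\Sigma^nZ\longrightarrow Y
\]
whose adjoint is $(m+1)$-connected. Such a pair can be found by search. Indeed, simply connected finite simplicial sets can be enumerated, and Theorem \ref{thm:FV} tests the condition on homotopy groups.

We use three classical facts. Below, $GZ$ is the Kan loop group and $\overline W$ is the classifying space functor.
\begin{enumerate}
\item[(a)] (Kan \cite{Ka}.) A CW complex with one vertex is equivalent to $\overline WG$ for a free simplicial group $G$ having one nondegenerate generator $x$ of degree $k-1$ for each $k$-cell, $k\geq1$. One can arrange that $d_ix=1$ for $i>0$ and that all faces of $d_0x$ are trivial. Homotopy classes of maps to $Z$ are represented by homomorphisms $G\to GZ$. Abelianization computes reduced chains, shifted by one.
\item[(b)] (Curtis \cite{Cu}.) If $G$ is a connected free simplicial group, then its lower central series satisfies $\pi_j(\gamma_\rho G)=0$ for $j<\log_2\rho$.
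\item[(c)] (Hall \cite{Hall}.) In the $T$-localization of a finitely generated free nilpotent group, every element is uniquely an ordered product of powers of basic commutators with exponents in $\Lambda$. In these coordinates, products and $\Lambda$-powers are given by computable polynomials over $\Q$.
\end{enumerate}
Put $\rho=2^{m+2}$ and $NG=(G/\gamma_\rho G)_{(T)}$, formed degreewise. By (b) and the exactness of localization of nilpotent groups, every connected free $G$ satisfies
\begin{equation}\label{eq:curtis}
\pi_j(G)\otimes\Lambda\cong\pi_j(NG)\qquad\text{for }j\leq m+1.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:equations}]
Every simply connected space with reduced homology $H$ has, up to homotopy, a CW structure with one vertex and $\nu_k$ cells of dimension $k$, for $2\leq k\leq m$. The numbers $\nu_k$ are computable from $H$.

\step{Step 1} \emph{The system.}
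Take $\nu_k$ symbols of degree $k-1$, for each $k$. Let $\Gamma_j$ be the result of applying $N$ to the free group on the symbols and their formal degeneracies in degree $j$. For each symbol $x$ of degree $j$, the unknowns are the coordinates of two elements
\[
w_x\in\Gamma_{j-1},\qquad y_x\in(NGZ)_j.
\]
Define face homomorphisms by $d_0x=w_x$, by $d_ix=1$ for $i>0$, and by the simplicial identities on degenerate generators. Define $g:\Gamma\to NGZ$ by $g(x)=y_x$ and compatibility with degeneracies. Impose the equations
\[
d_iw_x=1\ \text{ for all }i,\qquad d_iy_x=1\ \text{ for }i>0,\qquad d_0y_x=g(w_x).
\]
They say that $\Gamma$ is a simplicial group and that $g$ is a simplicial homomorphism. By (c), the value of a homomorphism is polynomial in the coordinates of the argument and of the images of the generators. So these are polynomial equations.

Abelianize and normalize $g$, and compose with a fixed chain map representing $\ev$. Up to a shift, this gives a chain map from the free $\Lambda$-complex on the symbols to $\widetilde C_*(Y;\Lambda)$. The entries of this map and of the differentials are polynomial in the unknowns. Add the entries of a degree one operator $h$ on its mapping cone as further unknowns, with the equations $\partial h+h\partial=\id$. The cone is a bounded complex of free modules, so such an $h$ exists exactly when the chain map is a homology isomorphism.

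\step{Step 2} \emph{A desuspension gives a solution.}
Suppose that $Y\simeq\Sigma^nX$, where $X$ has the cell structure above. The adjoint $X\to\Omega^nY$ lifts to $Z$. Represent the lift by a homomorphism $G\to GZ$ as in (a), and apply $N$. This gives a solution in $\Lambda$.

\step{Step 3} \emph{A solution gives a local desuspension.}
Given a solution, we first show that $\Gamma\cong NG$ for a free simplicial group $G$ with generators in the same degrees. Adjoin the symbols one at a time, in order of degree. Suppose that the part already built is identified with $NG'$, and let $x$ be the next symbol. By \eqref{eq:curtis}, there are an integer $\tau$ prime to $T$, a cycle $w'$ in $G'$, and an element $b$ of $NG'$ with $d_ib=1$ for $i>0$, such that $w'$ maps to $w_x^\tau\,d_0b$.

Adjoin a generator $x'$ to $G'$ with $d_0x'=w'$ and all other faces trivial, and send it to $x^\tau b$. After applying $N$, this extends the identification to a simplicial homomorphism. It is an isomorphism on abelianizations in every degree, since $\tau$ is a unit of $\Lambda$. Both sides are degreewise localized free nilpotent groups of the same class, so it is an isomorphism. This completes the induction.

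The space $X_1=\overline WG$ is simply connected and equivalent to a finite complex of dimension at most $m$. By \eqref{eq:curtis}, the map $Z_{(T)}\to\overline WNGZ$ is $(m+2)$-connected. Hence the map $X_1\to\overline WNGZ$ induced by $g$ lifts, up to homotopy, to $Z_{(T)}$.

To identify the effect of this lift on homology, compose with
\[
\overline WNGZ\longrightarrow\overline W\big((GZ)^{\mathrm{ab}}\otimes\Lambda\big).
\]
The target is the reduced free simplicial $\Lambda$-module on $Z$, and the map to it from $Z$ is the Hurewicz map. Homotopy classes of maps from $X_1$ to this target are chain homotopy classes of maps $\widetilde C_*(X_1;\Lambda)\to\widetilde C_*(Z;\Lambda)$. The lift therefore induces the same map on homology as the abelianization of $g$. By the equations on $h$, the composite $\Sigma^nX_1\to\Sigma^nZ_{(T)}\to Y_{(T)}$ is an isomorphism on homology with coefficients in $\Lambda$.
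\end{proof}

\section{Two decidable recognition problems}

In this section we prove Theorem \ref{C}. In both parts, the choices to be made lie in groups that Theorem \ref{thm:FV} can compute.

\subsection{The metastable range}

\begin{proof}[Proof of Theorem \ref{C}(1)]
Let $Y$ be the given complex, and suppose that $Y\simeq\Sigma^nX$. Then $X$ is $(r-1)$-connected, with homology concentrated in degrees at most $3r-3$. Let $B\to X$ be the stage of a homology decomposition carrying the homology through degree $2r-2$, and let $F$ be its homotopy fibre. The space $F$ is $(2r-3)$-connected.

By Ganea's fibre--cofibre theorem, the homotopy fibre of $B\cup CF\to X$ is $F*\Omega X$, which is $(3r-3)$-connected. Hence $\Sigma F\to X/B$ is a homology isomorphism through degree $3r-3$. Let $A\to F$ be the stage of a homology decomposition carrying the homology through degree $3r-4$. Then $X$ is the mapping cone of the composite $A\to B$. This composite is homologically trivial, since $H_*B\to H_*X$ is injective.

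The space $B$ is $(r-1)$-connected of dimension at most $2r-1$. The space $A$ is $(2r-3)$-connected of dimension at most $3r-3$. By the Freudenthal theorem, all complexes with these bounds are suspensions of simply connected complexes. The homology groups of $A$ and $B$ are determined by those of $Y$. Lemma \ref{lem:list} therefore gives finite lists containing all possible $A$ and $B$. Their members satisfy the same bounds, so we can find desuspensions of them by search.

For each pair $(A,B)$ from the lists, compute generators of the subgroup of homologically trivial classes in $[A,B]$. By Lemma \ref{lem:torsion}, its image in $[\Sigma A,\Sigma B]$ is finite. Using Theorem \ref{thm:FV}, list maps $A\to B$ representing all elements of this image, and form their cones. We obtain finitely many complexes $X_j$ such that $Y$ is an $n$-fold suspension if and only if $Y\simeq\Sigma^nX_j$ for some $j$. This is decidable by Lemma \ref{lem:I}(3).
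\end{proof}

\subsection{Comultiplications without associativity}

\begin{proof}[Proof of Theorem \ref{C}(2)]
A complex $Y$ admits a comultiplication if and only if $\Sigma\Omega Y\to Y$ has a homotopy section \cite{Ga}. Construct $\ev:\Sigma Z\to Y$ as at the beginning of Section \ref{sec:equations}, with $n=1$. By the connectivity of its adjoint, the condition is equivalent to the existence of a homotopy section of $\ev$.

We claim that this holds if and only if $\ev_*$ is onto in homology and there is $\psi\in I(\Sigma Z,\Sigma Z)$ with
\[
\ev_*\psi=\ev_*\qquad\text{and}\qquad\psi(\ker\ev_*)=0.
\]
These are linear equations in a computable finitely generated abelian group, so the claim proves the theorem.

A section $\sigma$ gives the solution $\psi=\sigma_*\ev_*$. Conversely, a solution $\psi$ is an idempotent with kernel $\ker\ev_*$. We apply the usual telescope splitting. Let $E$ and $E'$ be the telescopes of self-maps of $\Sigma Z$ inducing $\psi$ and $\id-\psi$. The pinch map gives a homology isomorphism $\Sigma Z\to E\vee E'$, which is a homotopy equivalence. The resulting map $E\to\Sigma Z$ identifies $\widetilde H_*E$ with the image of $\psi$. Its composite with $\ev$ is therefore a homotopy equivalence, and $\ev$ has a homotopy section.
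\end{proof}

\end{document}
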